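\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\Hm}{\mathcal{H}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{The Steiner problem for a bounded set may have no solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Steiner problem for a set $A\subset\R^d$ asks for a shortest set $S$ such that $S\cup A$ is connected. Paolini and Stepanov proved that it has a solution when $A$ is compact, and Paolini asked whether it can fail to have one when $A$ is only bounded.

We show that it can, already for an explicit union of disjoint discs. We also find two exact thresholds for existence. For a compact set $B$, the problem is solvable for all bounded $A$ with $\cl A\setminus A\subset B$ if and only if $B$ has zero length. For radii $r_i$ decreasing to zero, it is solvable for all bounded unions of balls with these radii if and only if $\sum r_i<\infty$. The second statement rests on an extension of the Paolini--Stepanov theorem to a class of non-closed sets.
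\end{abstract}

\section{Introduction}

Let $A$ be a bounded subset of $\R^d$, where $d\ge2$. A \textit{competitor} for $A$ is any set $S\subset\R^d$ such that $S\cup A$ is connected. By \textit{length} we mean the one-dimensional Hausdorff outer measure $\Hm$, and a set of zero length is called \textit{null}. Put
\[
m(A)=\inf\{\Hm(S): S \text{ is a competitor for } A\}.
\]
A competitor of length $m(A)$ is a \textit{solution} of the Steiner problem, and $A$ is \textit{solvable} if it has a solution. If $m(A)=\infty$, then every competitor is a solution.

For finite $A$ this is the classical problem of the shortest network, see~\cite{GP}. The general formulation was studied by Paolini and Stepanov in a wide class of metric spaces. In the Euclidean case their existence theorem reads as follows.

\begin{theorem}[Paolini--Stepanov, \cite{PS}]\label{thPS}
Every compact subset of $\R^d$ is solvable.
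\end{theorem}

A set lying between a connected set and its closure is connected. Hence a competitor for $A$ is also a competitor for $\cl A$, and
\begin{equation}\label{closure}
m(A)\ge m(\cl A).
\end{equation}
The inequality may be strict. If $A$ is a countable dense subset of a unit segment, then $m(A)=1$ and $m(\cl A)=0$. So one cannot simply replace $A$ by its closure. The following question of Paolini is recorded by Teplitskaya~\cite[Question~2.3]{Tep}.

\begin{quote}
Is it possible to find a bounded set $A \subset \R^d$ such that the problem: ``find $S$ such that $\Hm(S)$ is minimal among all sets for which $S \cup A$ is connected'' does not have a solution?
\end{quote}

We answer this question and determine, in two different senses, how far the assumption of Theorem~\ref{thPS} can be weakened.

\subsection{A set without a solution}

We identify $\R$ with the first coordinate axis of $\R^d$. Let $D(x,r)$ be the closed ball with centre $(x,r,0,\dots,0)$ and radius $r$. It touches the axis at the point $x$, which we call its \textit{base}. Comparing the distance between the centres with the sum of the radii gives
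\begin{equation}\label{disjoint}
D(x,r)\cap D(x',r')=\emptyset\quad\Longleftrightarrow\quad |x-x'|>2\sqrt{rr'},
\end{equation}
and the balls touch when $|x-x'|=2\sqrt{rr'}$. The Ford discs~\cite{Ford} are the discs $D(p/q,1/(2q^2))$, where $p/q$ is an irreducible fraction. We shrink them slightly.

\begin{theorem}\label{thFord}
Let $A\subset\R^d$ be the union of the pairwise disjoint balls
\[
D\left(\frac pq,\ \frac1{2q(q+1)}\right)
\]
over all irreducible fractions $p/q\in[0,1]$, or the union of their interiors. Then $m(A)=0$, but every competitor for $A$ has positive length. In particular, $A$ is not solvable.
\end{theorem}

Adding one point to this set gives an unsolvable set with any prescribed finite positive value of $m$, see Section~\ref{secNon}.

The union of the closed balls differs from a compact set only by a subset of a segment. In fact any compact set of positive length can play the role of this segment.

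\begin{theorem}\label{thNull}
For a compact set $B\subset\R^d$ the following are equivalent:
\begin{itemize}
\item[(i)] every bounded set $A$ with $\cl A\setminus A\subset B$ is solvable;
\item[(ii)] $\Hm(B)=0$.
\end{itemize}
\end{theorem}

Thus an existence theorem that goes beyond null modifications of compact sets has to use the structure of $A$ itself. The next result is of this kind. Its proof uses Theorem~\ref{thPS}, which is the case $A=K_0$.

\begin{theorem}\label{thExist}
Suppose that a bounded set $A\subset\R^d$ has the form
\[
A=K_0\cup A_0\cup\bigcup_i C_i,
\]
where $K_0$ is compact, $A_0$ is a Borel set of finite length, and the $C_i$ are at most countably many nonempty connected sets with $\sum_i\diam C_i<\infty$. Then $A$ is solvable and
\begin{equation}\label{formula}
m(A)=m(\cl A)+\Hm\Bigl(\cl A\setminus\Bigl(A\cup\bigcup_i\cl{C_i}\Bigr)\Bigr).
\end{equation}
\end{theorem}

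\begin{cor}\label{corPlane}
A bounded Borel set $A\subset\R^2$ with $\Hm(\partial A)<\infty$ is solvable.
\end{cor}

\begin{proof}
Put $A_0=A\cap\partial A$ and let the $C_i$ be the components of the interior of $A$. If a vertical line meets $C_i$, then the lower end of a maximal interval of the intersection lies in $\partial A$. Different components give different points. We use Eilenberg's inequality~\cite[2.10.25]{Fed}: for every set $E$ and every real $1$-Lipschitz function $g$,
\begin{equation}\label{eil}
\int_\R^*\#\bigl(E\cap g^{-1}(t)\bigr)\,dt\le\Hm(E).
\end{equation}
It shows that the lengths of the projections of the $C_i$ to the horizontal axis have sum at most $\Hm(\partial A)$. The same holds for the vertical axis. Hence $\sum\diam C_i\le2\Hm(\partial A)$, and Theorem~\ref{thExist} applies.
\end{proof}

Finite length cannot be replaced here by $\sigma$-finite length, by Theorem~\ref{thFord}. The corollary also has no analogue for surface area in $\R^3$, since for $d=3$ the set from Theorem~\ref{thFord} has boundary of finite area.

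The summability condition in Theorem~\ref{thExist} is exact, even for balls.

\begin{theorem}\label{thBalls}
Let $r_1\ge r_2\ge\dots$ be positive numbers tending to zero. Every bounded union of closed balls in $\R^d$ with radii $r_1,r_2,\dots$ is solvable if and only if $\sum r_i<\infty$. If the series diverges, the unsolvable set can be chosen so that each of its components is one of these balls. The same holds for open balls.
\end{theorem}

The Steiner problem is sometimes stated for closed competitors only. The short competitors that we use for Theorem~\ref{thFord} are not closed, so we give one more example, which covers this version too.

\begin{theorem}\label{thCompact}
There is a bounded open set $A\subset\R^2$ which has compact competitors of arbitrarily small length and no null competitor. Consequently, the infimum of length is not attained in any class of competitors that contains all the compact ones.
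\end{theorem}

This planar set serves in every $\R^d$, because the orthogonal projection to the plane maps competitors to competitors and does not increase length.

Let us explain Theorem~\ref{thFord}. The discs are arranged along the infinite binary tree of fractions, and each disc nearly touches its parent. Bridge all these gaps except the first $N$. The total length of the bridges is a tail of a convergent series. Only finitely many pieces remain, and finitely many limit points glue them together. As $N$ grows the length tends to zero, but every single bridge is eventually dropped. On the other hand, a null competitor would have to contain every irrational point of $[0,1]$, which is absurd. Theorem~\ref{thExist} shows that summable diameters rule out this effect: every competitor of finite length then has to pay for the set on the right-hand side of~\eqref{formula}.

Theorems~\ref{thNull} and~\ref{thBalls} are exact for classes of sets. We do not have a necessary and sufficient condition for an individual set to be solvable.

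\section{Proofs of Theorems~\ref{thFord} and~\ref{thNull}}\label{secNon}

\begin{lemma}\label{lemSep}
Let $K_-$ and $K_+$ be closed sets, and let $A\subset K_-\cup K_+$ meet both of them. Suppose that $S\setminus(K_-\cup K_+)$ is null and that $S\cup A$ does not meet $K_-\cap K_+$. Then $S\cup A$ is disconnected.
\end{lemma}

\begin{proof}
The function
\[
g(z)=\frac{\dist(z,K_-)}{\dist(z,K_-)+\dist(z,K_+)}
\]
is locally Lipschitz on the open set $\R^d\setminus(K_-\cap K_+)$, so it maps null sets to null sets. At the points of $K_-\cup K_+$ it takes only the values $0$ and $1$. Hence $g(S\cup A)$ is a null subset of $\R$ containing $0$ and $1$, and it is not an interval.
\end{proof}

A \textit{continuum} is a nonempty compact connected set. A point $x$ of a continuum $K$ is a \textit{cut point} if $K\setminus\{x\}$ is disconnected. Equivalently, $K$ is the union of two compact sets, both different from $\{x\}$, whose intersection is $\{x\}$.

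\begin{lemma}\label{lemMain}
Let $A=\bigcup_{k\ge1}P_k$, where the $P_k$ are nonempty connected sets and $K=\cl A$ is a continuum. Suppose that
\begin{itemize}
\item[(i)] the numbers $\delta_k=\dist(P_k,P_1\cup\dots\cup P_{k-1})$, $k\ge2$, have a finite sum;
\item[(ii)] the cut points of $K$ that are not in $A$ form a set of positive length.
\end{itemize}
Then $m(A)=0$ and $A$ has no null competitor.
\end{lemma}

\begin{proof}
For $k\ge2$ take a closed segment $J_k$ of length $\delta_k$ (possibly a point) which joins $\cl{P_k}$ to $\cl{P_j}$ for some $j<k$. The set $P_k\cup J_k\cup P_j$ is connected. Therefore, for every $N$, the set
\[
Y=A\cup\bigcup_{k>N}J_k
\]
has at most $N$ components $Z_1,\dots,Z_n$. Its closure is connected, being also the closure of the connected set $K\cup\bigcup_{k>N}J_k$. So the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent when $\cl{Z_i}\cap\cl{Z_j}\ne\emptyset$ is connected. Adding to $Y$ one point from each of these intersections, we obtain a connected set. Thus $m(A)\le\sum_{k>N}\delta_k$ for every $N$, and $m(A)=0$.

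Now let $S$ be a null set. By (ii) there is a cut point $x$ of $K$ outside $S\cup A$. Write $K=K_-\cup K_+$ with compact sets $K_\pm\ne\{x\}$ and $K_-\cap K_+=\{x\}$. The sets $K_\pm\setminus\{x\}$ are nonempty and open in $K$, so both of them meet $A$. By Lemma~\ref{lemSep} the set $S\cup A$ is disconnected.
\end{proof}

\begin{lemma}\label{lemBalls}
Let $D_k=D(x_k,\rho_k)$, $k\ge1$, be pairwise disjoint balls such that $\rho_k\to0$, the bases $x_k$ form a dense subset of a segment $[0,L]$, and
\[
\sum_{k\ge2}\dist(D_k,D_1\cup\dots\cup D_{k-1})<\infty.
\]
Let $A$ be the union of these balls or of their interiors. Then $m(A)=0$ and $A$ has no null competitor.
\end{lemma}

\begin{proof}
Since $\rho_k\to0$, the closure of $A$ is the continuum $K=[0,L]\cup\bigcup D_k$. If $x\in(0,L)$ is not a base, then $x\notin A$, and the sets
\begin{equation}\label{halves}
K_-=[0,x]\cup\bigcup_{x_k<x}D_k,\qquad K_+=[x,L]\cup\bigcup_{x_k>x}D_k
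\end{equation}
are compact and have only the point $x$ in common. So all but countably many points of $[0,L]$ are cut points of $K$ outside $A$, and Lemma~\ref{lemMain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thFord}]
For distinct fractions we have
\[
\left|\frac pq-\frac{p'}{q'}\right|\ge\frac1{qq'}>\frac1{\sqrt{q(q+1)q'(q'+1)}},
\]
so the balls are disjoint by~\eqref{disjoint}. Number them in the order of nondecreasing denominators.

An irreducible fraction $p/q\in[0,1]$ with $q\ge2$ is the mediant of two Farey neighbours in $[0,1]$, whose denominators have sum $q$. One of them, say $p'/q'$, satisfies
\[
q/2\le q'<q,\qquad |pq'-p'q|=1.
\]
Hence the balls $D(p/q,1/(2q^2))$ and $D(p'/q',1/(2q'^2))$ touch. Our ball at $p/q$ is the image of the first one under the homothety with centre $p/q$ and ratio $q/(q+1)$. This homothety moves the points of the ball by less than $q^{-3}$, and the same is true for $p'/q'$ with $q'$ in place of $q$. So the distance between our two balls is less than
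\[
q^{-3}+(q')^{-3}\le9q^{-3}.
\]
There are at most $q$ fractions with denominator $q$, and $\sum 9q^{-2}<\infty$. It remains to apply Lemma~\ref{lemBalls}.
\end{proof}

To get a prescribed infimum $\ell>0$, add to this set $A$ the point $a=(-1/4-\ell,1/4,0,\dots,0)$. Its distance from the ball $D(0,1/4)$ is $\ell$, so $m(A\cup\{a\})\le\ell$. The half-space $H=\{z_1<-1/4\}$ does not meet $A$. Projecting to the first axis, we see that every competitor for $A\cup\{a\}$ has length at least $\ell$ inside $H$. Thus $m(A\cup\{a\})=\ell$, and a solution would be null outside $H$. It would miss some irrational $x\in(0,1)$. This contradicts Lemma~\ref{lemSep} for the sets $K_-\cup\cl H$ and $K_+$, where $K_\pm$ are given by~\eqref{halves}.

\begin{proof}[Proof of Theorem~\ref{thNull}]
Suppose that $B$ is null and $\cl A\setminus A\subset B$. If $\Sigma$ is a solution for $\cl A$, then $\Sigma\cup(\cl A\setminus A)$ is a competitor for $A$ of length $m(\cl A)$. It is a solution by~\eqref{closure}.

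Now suppose that $\Hm(B)>0$. We first move a part of $B$ to the axis. By Frostman's lemma~\cite[Theorem~8.8]{Mat} there is a nonzero finite Borel measure $\mu$ on $B$ such that every ball of radius $r$ has measure at most $r$. In particular, $\mu$ vanishes on null sets. For each coordinate $z_i$ choose a countable dense set of values $t$ with $\mu\{z_i=t\}=0$. Remove from $B$ open slabs around all these hyperplanes, of total measure less than $\mu(B)$. What remains is a compact set $B'$ of positive length contained in a product $E_1\times\dots\times E_d$ of compact totally disconnected subsets of $\R$.

Every compact totally disconnected subset of $\R^2$ is carried into the first axis by a homeomorphism of $\R^2$, see~\cite[Section~13]{Moi}. Apply this to $E_{d-1}\times E_d$, leaving the other coordinates unchanged. The product becomes $E_1\times\dots\times E_{d-2}\times E'\times\{0\}$, where $E'$ is again compact and totally disconnected. After $d-1$ such steps and an affine map we get a homeomorphism $\Phi$ of $\R^d$ such that $E=\Phi(B')$ is a nowhere dense compact subset of the interval $(0,1)$ of the axis.

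Let $I_1,I_2,\dots$ be the components of $[0,1]\setminus E$, with $0\in I_1$. There are infinitely many of them, since $E$ is infinite and nowhere dense. For $k\ge2$ let $I_{j(k)}$ be the nearest of the intervals $I_1,\dots,I_{k-1}$ to the left of $I_k$. Successively choose points $a_k\in I_k$ and $b_k\in I_{j(k)}$, taking $b_k$ within $1/k$ of the right end of $I_{j(k)}$ and to the right of all points chosen in this interval before. Let $\gamma_k$ be the upper semicircle with diameter $[b_k,a_k]$ in the plane of the first two coordinates.

The segment $[b_k,a_k]$ contains none of the earlier chosen points, so the semicircles are pairwise disjoint. Their diameters tend to zero. Indeed, $a_k-b_k$ exceeds by at most $1/k$ the length of a component of $[0,1]\setminus(I_1\cup\dots\cup I_{k-1})$, and the largest of these lengths tends to zero because $\bigcup I_k$ is dense.

Let $\gamma_k'$ be a closed subarc of $\gamma_k$ from $a_k$ to a point $b_k'\ne b_k$ with $|\Phi^{-1}(b_k')-\Phi^{-1}(b_k)|<2^{-k}$. Put
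\[
P_1=\Phi^{-1}(I_1),\qquad P_k=\Phi^{-1}(I_k\cup\gamma_k')\quad(k\ge2),\qquad A=\bigcup_kP_k.
\]
Then $\cl A=\Phi^{-1}\bigl([0,1]\cup\bigcup\gamma_k'\bigr)$ is a continuum, $\cl A\setminus A=B'$, and condition (i) of Lemma~\ref{lemMain} holds. For $x\in E$ the compact sets
\[
[0,x]\cup\bigcup_{a_k<x}\gamma_k'\qquad\text{and}\qquad[x,1]\cup\bigcup_{a_k>x}\gamma_k'
\]
meet only at $x$. So every point of $B'$ is a cut point of $\cl A$, which gives condition (ii). By Lemma~\ref{lemMain} the set $A$ is not solvable.
\end{proof}

\section{Proofs of Theorems~\ref{thExist} and~\ref{thBalls}}

We write $B_r(x)$ for the open ball with centre $x$ and radius $r$. The first lemma is a variant of the well-known fact that a connected set and its closure have the same length. It follows from the usual density argument, which is given in the Appendix.

\begin{lemma}\label{lemDens}
Let $K_0$ be closed, let $E$ be a Borel set of finite length, and let the $C_i$ be at most countably many nonempty sets with $\sum\diam C_i<\infty$. If $Y\subset K_0\cup E\cup\bigcup C_i$ is connected, then the set
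\[
\cl Y\setminus\Bigl(K_0\cup E\cup\bigcup_i\cl{C_i}\Bigr)
\]
is null.
\end{lemma}

The sets $\cl{C_i}\setminus C_i$ in Theorem~\ref{thExist} may have infinite length, and formula~\eqref{formula} says that they cost nothing. This is the content of the next lemma. In its proof we use the boundary bumping theorem~\cite[Theorem~5.6]{Nad}: if $G$ is a nonempty proper subset of a continuum $\Gamma$, then the closure of every component of $G$ meets the boundary of $G$ relative to $\Gamma$.

\begin{lemma}\label{lemGlue}
Let $\Gamma\subset\R^d$ be a continuum, let $K_0\subset\Gamma$ be compact, and let $C_i\subset\Gamma$ be at most countably many nonempty connected sets with $\sum\diam C_i<\infty$. Put $T=\Gamma\setminus\bigcup\cl{C_i}$ and suppose that $\Hm(T\setminus K_0)<\infty$. Then there is an at most countable set $X\subset\Gamma$ such that
\[
Y=K_0\cup T\cup\bigcup_iC_i\cup X
\]
is connected.
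\end{lemma}

\begin{proof}
Call an open ball $O$ \textit{admissible} if it has rational centre and radius and does not meet $K_0$. For such a ball and an index $i$ put
\[
G(O,i)=(\Gamma\cap O)\setminus\cl{C_i}.
\]
Call a component $Q$ of $G(O,i)$ \textit{essential} if it contains some $C_j$ or if $\Hm(Q\cap T)>0$. The components are disjoint Borel sets and $\Hm(T\cap O)<\infty$, so at most countably many of them are essential. We put into $X$
\begin{itemize}
\item one point from every nonempty intersection $\cl{C_i}\cap\cl{C_j}$;
\item one point from every nonempty intersection $\cl Q\cap\cl{C_i}$, where $O$ is admissible and $Q$ is an essential component of $G(O,i)$.
\end{itemize}
The set $X$ is at most countable.

Suppose that $Y$ is the union of two disjoint nonempty relatively closed sets $U$ and $V$. Since $\cl Y=\Gamma$ is connected, the compact set $F=\cl U\cap\cl V$ is nonempty. It does not meet $Y$. We shall get a contradiction by finding a point of $X$ in $F$.

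The set $F$ is disjoint from $K_0$ and is covered by the sets $\cl{C_i}$. By Baire's theorem there are an admissible ball $O$ and an index $i$ with
\[
\emptyset\ne F\cap O\subset\cl{C_i}.
\]
The connected set $C_i$ lies in $U$ or in $V$, say in $U$. Fix $x\in F\cap O$ and put $G=G(O,i)$ and $W=G\cap\cl V$. As $G$ does not meet $F$, we have $W=G\setminus\cl U$. So $W$ is both open and closed in $G$, and it is a union of components of $G$. Moreover $V\cap O\subset W$, so $x\in\cl W$.

If $\cl{C_j}$ meets $W$, then $C_j\not\subset U$, and hence $C_j\subset V$. In this case $\cl{C_j}\cap\cl{C_i}=\emptyset$, since otherwise $X$ would contain a point of $F$. In particular $x\notin\cl{C_j}$. Only finitely many $C_j$ have diameter at least $\frac12\dist(x,\partial O)$. Therefore, for all small $\rho>0$, we have $\cl{B_\rho(x)}\subset O$, and every $\cl{C_j}$ that meets $W\cap\cl{B_\rho(x)}$ lies in $O$. Such a set $\cl{C_j}$ is a connected subset of $G$. Thus for all small $\rho$
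\begin{equation}\label{swallow}
\text{every $\cl{C_j}$ that meets $W\cap\cl{B_\rho(x)}$ lies in a single component of $G$.}
\end{equation}

By~\eqref{eil}, for almost all small $\rho$ the sphere $\partial B_\rho(x)$ contains finitely many points of $T$. For almost all $\rho$ it also meets only finitely many $\cl{C_j}$, because
\[
\int_0^\infty\#\{j:\cl{C_j}\cap\partial B_\rho(x)\ne\emptyset\}\,d\rho\le\sum_j\diam C_j<\infty.
\]
Fix $\rho$ with all these properties. By~\eqref{swallow}, only finitely many components of $G$ lying in $W$ meet the sphere $\partial B_\rho(x)$.

We claim that some component $Q\subset W$ of $G$ meets $B_\rho(x)$ and satisfies $\cl Q\cap\cl{C_i}\ne\emptyset$. If one of the finitely many components just mentioned has $x$ in its closure, we take it. Otherwise, since $x\in\cl W$, there is a point of $W\cap B_\rho(x)$ whose component $Q$ misses the sphere. Then $\cl Q\subset\cl{B_\rho(x)}\subset O$. The boundary of $G$ in $\Gamma$ lies in $\partial O\cup\cl{C_i}$, so $\cl Q$ meets $\cl{C_i}$ by boundary bumping. This proves the claim.

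The component $Q$ is essential. Indeed, take $y\in Q\cap B_\rho(x)$ and an open ball $O'\subset B_\rho(x)\setminus\cl{C_i}$ with centre $y$. By boundary bumping, the component $Z$ of $\Gamma\cap O'$ containing $y$ has more than one point, and clearly $Z\subset Q$. If $Z$ meets some $\cl{C_j}$, then $C_j\subset Q$ by~\eqref{swallow}. Otherwise $Z\subset T$ and $\Hm(Q\cap T)\ge\diam Z>0$.

Hence $X$ contains a point of $\cl Q\cap\cl{C_i}\subset\cl V\cap\cl U=F$, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thExist}]
We may assume that $A\ne\emptyset$. Put $K=\cl A$ and $R=K\setminus(A\cup\bigcup\cl{C_i})$.

Let $S$ be a competitor for $A$ of finite length. Then $S\setminus K$ is a competitor for $K$, so $\Hm(S\setminus K)\ge m(K)$. By the Borel regularity of $\Hm$ there are Borel sets $E_1$ and $E_2$ with
\[
S\cap K\subset E_1,\qquad\Hm(E_1)=\Hm(S\cap K),\qquad S\setminus K\subset E_2\subset\R^d\setminus K,\qquad\Hm(E_2)<\infty.
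\]
Apply Lemma~\ref{lemDens} to $Y=S\cup A$ and $E=E_1\cup E_2\cup A_0$. The set $R$ lies in $\cl Y$ and does not meet $K_0$, $A_0$, $E_2$ or any $\cl{C_i}$. So $R\setminus E_1$ is null, and $\Hm(S\cap K)\ge\Hm(R)$. Since $K$ is closed,
\begin{equation}\label{lower}
\Hm(S)=\Hm(S\setminus K)+\Hm(S\cap K)\ge m(K)+\Hm(R).
\end{equation}
If $m(K)+\Hm(R)=\infty$, this shows that $m(A)=\infty$, and we are done. Assume that this sum is finite.

By Theorem~\ref{thPS} there is a solution $\Sigma$ for $K$. The function $\dist(\cdot,K)$ maps $\Sigma\cup K$ onto an interval of length at most $\Hm(\Sigma)$. So $\Sigma$ is bounded and $\Gamma=\cl{\Sigma\cup K}$ is a continuum. Apply Lemma~\ref{lemDens} to $\Sigma\cup K$, with $K$ as the closed set, a Borel superset of $\Sigma$ of the same length as $E$, and no sets $C_i$. We get
\[
\Hm(\Gamma\setminus K)\le\Hm(\Sigma)=m(K).
\]

The set $T=\Gamma\setminus\bigcup\cl{C_i}$ satisfies $T\setminus A\subset(\Gamma\setminus K)\cup R$ and $T\cap A\subset K_0\cup A_0$. Hence $\Hm(T\setminus K_0)<\infty$. Take $X$ and $Y$ from Lemma~\ref{lemGlue} and put $S=(T\setminus A)\cup X$. Then
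\[
Y\subset S\cup A\subset\Gamma=\cl Y,
\]
so $S$ is a competitor for $A$. Its length is at most $m(K)+\Hm(R)$. By~\eqref{lower} it is a solution, and~\eqref{formula} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thBalls}]
If $\sum r_i<\infty$, Theorem~\ref{thExist} applies. Suppose that $\sum r_i=\infty$. We construct balls $D_1,D_2,\dots$ as in Lemma~\ref{lemBalls} whose radii form a subsequence of $(r_i)$ starting with $r_1$. This suffices, because the unused balls can be placed inside $D_1$.

Start with $D_1=D(0,r_1)$ and $D_2=D(L,r_2)$, where $L=3r_1$. Suppose that finitely many pairwise disjoint balls with bases in $[0,L]$ have been placed. Let $a<b$ be two consecutive bases at the largest distance, put $h=(b-a)/3$, and let $s_0$ be the radius of the ball at $a$. Choose $\eta\in(0,s_0)$ so small that $2\sqrt{\eta r_1}$ is less than $h$ and less than the distance from $[a,a+2h]$ to every base other than $a$. By~\eqref{disjoint}, a ball of radius at most $\eta$ with base in $[a,a+2h]$ can meet only one of the existing balls, namely the one at $a$.

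Let $s_1\ge s_2\ge\dots$ be a tail of the sequence $(r_i)$ that contains no term used so far and has $s_1\le\eta$. Put
\[
y_0=a,\qquad y_j=y_{j-1}+2\sqrt{s_{j-1}s_j}+\varepsilon_j,
\]
and add the balls $D(y_1,s_1),D(y_2,s_2),\dots$ to the list one by one. Here $\varepsilon_j>0$ is so small that $y_j-y_{j-1}<h$ and that the distance from $D(y_j,s_j)$ to $D(y_{j-1},s_{j-1})$ is less than $2^{-k}$, where $k$ is the number of the new ball in the list. Since $y_j-y_{j-1}>2s_j$ and $\sum s_j=\infty$, there is a first $j$ with $y_j\ge a+h$. We stop at this $j$. Then $y_j<a+2h$.

For $0\le u<v\le j$ we have
\[
y_v-y_u\ge y_{u+1}-y_u>2\sqrt{s_us_{u+1}}\ge2\sqrt{s_us_v},
\]
so the balls are still pairwise disjoint. The new bases divide $[a,b]$ into parts of length at most $\frac23(b-a)$. Repeating this step indefinitely, we obtain bases that are dense in $[0,L]$, and all the conditions of Lemma~\ref{lemBalls} hold.
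\end{proof}

\section{Proof of Theorem~\ref{thCompact}}

We remove from a rectangle a Cantor family of disjoint curves. The horizontal section of this family at height $y>0$ will have length at most $y$, while the section at height $0$ will have positive length.

For $y\in[0,1]$ and $j\ge1$ put $c_j(y)=\max(y,1-jy)$. The sequence $c_j(y)$ is nonincreasing. Its limit $c(y)$ equals $y$ for $y>0$ and equals $1$ for $y=0$. For $\omega\in\{0,1\}^{\mathbb N}$ put
\[
x_\omega(y)=\sum_{j\ge1}\omega_j\bigl(3^{-j}+2^{-j}c_j(y)\bigr),\qquad t(\omega)=\sum_{j\ge1}\omega_j2^{-j}.
\]
The value $x_\omega(y)$ lies in $[0,3/2]$ and depends continuously on $(\omega,y)$. Each function $x_\omega$ is Lipschitz with constant $\sum j2^{-j}=2$. Define the compact set $B$ and the open set $A$ by
\[
B=\bigl\{(x_\omega(y),y):\omega\in\{0,1\}^{\mathbb N},\ y\in[0,1]\bigr\},\qquad A=\bigl((-1,2)\times(0,1)\bigr)\setminus B.
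\]

Suppose that $\omega$ precedes $\omega'$ in the lexicographic order. Then $\sum_j(\omega'_j-\omega_j)3^{-j}>0$, and all the partial sums $\sigma_n=\sum_{j\le n}(\omega_j'-\omega_j)2^{-j}$ are nonnegative. Summation by parts gives
\begin{equation}\label{order}
x_{\omega'}(y)-x_\omega(y)>\sum_{n\ge1}\bigl(c_n(y)-c_{n+1}(y)\bigr)\sigma_n+c(y)\bigl(t(\omega')-t(\omega)\bigr)\ge c(y)\bigl(t(\omega')-t(\omega)\bigr)\ge0.
\end{equation}
So the curves $x=x_\omega(y)$ are pairwise disjoint and have the same order at every height.

Let $0<y<1$ and let $S_y$ be the section of $B$ at height $y$. For every $n$ this compact set is covered by $2^n$ intervals of length at most $3^{-n}+2^{-n}c_n(y)$. Hence $\Hm(S_y)\le y$. Every point of $A$ lies between two adjacent curves, or between an extreme curve and a vertical side of the rectangle. Each such strip is a connected subset of $A$ and meets the segment $(-1,2)\times\{y\}$, which is contained in $S_y\cup A$. Therefore $S_y$ is a competitor.

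It remains to show that no null set $S$ is a competitor. Define $\tau\colon B\to[0,1]$ by $\tau(x_\omega(y),y)=t(\omega)$. By~\eqref{order}, the function $\tau$ is $1$-Lipschitz on $B\cap\{y=0\}$. If $y,y'\ge\delta>0$, then~\eqref{order} also gives
\[
\delta\,|t(\omega')-t(\omega)|\le|x_{\omega'}(y)-x_\omega(y)|\le|x_{\omega'}(y')-x_\omega(y)|+2|y'-y|,
\]
so $\tau$ is Lipschitz on $B\cap\{y\ge\delta\}$. Thus $B$ is a countable union of sets on which $\tau$ is Lipschitz, and $\tau(S\cap B)$ is null. Since $t$ takes every value in $[0,1]$, some curve $x=x_\omega(y)$ does not meet $S$. This curve divides the rectangle $[-1,2]\times[0,1]$ into two closed parts whose intersection is the curve itself, and both parts meet $A$. By Lemma~\ref{lemSep} the set $S\cup A$ is disconnected. \qed

\section{Appendix}

We use the following density theorem~\cite[Theorem~2.56]{AFP}. If $\nu$ is a finite Borel measure on $\R^d$, $\theta>0$, and $Z$ is a Borel set such that
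\[
\limsup_{\rho\to0}\frac{\nu(B_\rho(x))}{2\rho}\ge\theta\qquad\text{for all }x\in Z,
\]
then $\nu(Z)\ge\theta\,\Hm(Z)$.

\begin{proof}[Proof of Lemma~\ref{lemDens}]
We may assume that $Y$ has more than one point. Choose points $p_i\in C_i$ and define a finite Borel measure by
\[
\nu(M)=\Hm(M\cap E)+\sum_{i:\ p_i\in M}\diam C_i.
\]
The closed set $N_i=\{x:\dist(x,C_i)\le\diam C_i\}$ has diameter at most $3\diam C_i$. These diameters are summable, so the Borel set $N$ of points that lie in infinitely many $N_i$ is null. It therefore suffices to show that the Borel set
\[
Z=\cl Y\setminus\Bigl(K_0\cup E\cup N\cup\bigcup_i\cl{C_i}\Bigr)
\]
is null. Note that $\nu(Z)=0$.

Let $x\in Z$. For all small $r$ the ball $B_r(x)$ does not contain $Y$, misses $K_0$, and misses the finitely many $C_i$ with $x\in N_i$. Every $C_i$ that meets $B_r(x)$ then satisfies $\diam C_i<\dist(x,C_i)<r$, and so $p_i\in B_{2r}(x)$.

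Since $Y$ is connected and $x\in\cl Y$, the $1$-Lipschitz function $z\mapsto|z-x|$ takes all values from $(0,r)$ on $Y\cap B_r(x)$. Hence
\[
r\le\Hm(E\cap B_r(x))+\sum_{i:\ C_i\cap B_r(x)\ne\emptyset}\diam C_i\le\nu(B_{2r}(x)).
\]
The density theorem with $\theta=1/4$ gives $\Hm(Z)\le4\nu(Z)=0$.
\end{proof}

\end{document}
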